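\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{mainconj}[mainthm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\per}{\mathrm{Per}}
\newcommand{\cper}{\widehat{\mathrm{Per}}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\sembeds}{\stackrel{s}{\hookrightarrow}}

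\title[Full fillings in families and the Gromov norm]{Full fillings in families and a Gromov norm correction to the accumulation point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For rational symplectic four-manifolds, the perimeter $c_1\cdot[\omega]$ determines the accumulation point of an infinite staircase and limits which ellipsoids can fill the whole volume. When $b_2^+>1$ the perimeter is nonpositive and imposes no condition. We show that negatively curved four-manifolds nevertheless have an accumulation point, obtained by adding a quarter of the Gromov norm of $[\omega]$ to the perimeter. Below it, no ellipsoid fully fills a family of symplectic forms whose classes range over an open set. This point can be arbitrarily large for compact ball quotients. We also show that Tian-Jun Li's conjecture on the symplectic cone of a K\"ahler surface is false in families: on a compact ball quotient with $p_g\geq2$, the predicted symplectic forms cannot be chosen continuously in the class. Both results come from an existence theorem for pseudoholomorphic curves of prescribed class and small index, valid for every $b_2^+\geq2$.
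\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a closed connected symplectic four-manifold with canonical class $K=-c_1(M,\omega)$. We identify $H^2$ with $H_2$ by Poincar\'e duality, ignore torsion, and put
\[
\vol(\omega)=[\omega]^2,\qquad \per(\omega)=-K\cdot[\omega].
\]
The ellipsoid
\[
E(a,b)=\left\{(z_1,z_2)\in\C^2\ \middle|\ \pi|z_1|^2/a+\pi|z_2|^2/b<1\right\}
\]
has volume $ab$ in this normalization. For $z\geq1$, the \textbf{ellipsoid embedding function} and its volume bound are
\[
c_\omega(z)=\inf\{\lambda>0\mid E(1,z)\sembeds(M,\lambda\omega)\}\ \geq\ V_\omega(z)=\sqrt{z/\vol(\omega)}.
\]
When equality holds, $E(1,z)$ is said to give a \textbf{full filling}.

For rational surfaces and convex toric domains, full fillings are governed by the equation
\begin{equation}\label{eq:acc}
\sqrt z+\frac1{\sqrt z}=\frac{\per(\omega)}{\sqrt{\vol(\omega)}}.
\end{equation}
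Cristofaro-Gardiner, Holm, Mandini, and Pires \cite{CGHMP} proved that an infinite staircase can only accumulate at its solution, the \textbf{accumulation point}, and forces a full filling there. Cristofaro-Gardiner, Magill, and McDuff \cite{CGMM} proved that a convex toric domain has no full filling at any smaller irrational $z$. Magill \cite{Ma} related full fillings at the accumulation point itself to triangular limits of almost toric diagrams.

This mechanism disappears when $b_2^+>1$. By Taubes \cite{T1} the perimeter is then nonpositive, so \eqref{eq:acc} has no solution. Volume is indeed the only obstruction to ball packings of linear tori and K\"ahler K3 surfaces, by Latschev--McDuff--Schlenk \cite{LMS} and Entov--Verbitsky \cite{EV}. For symplectic classes, a similar flexibility is predicted by a conjecture of Li, which we recall below.

We show that the fundamental group can bring the accumulation point back. For $x\in H_2(M;\R)$, the \textbf{Gromov seminorm} $\|x\|$ is the infimum of $\sum|a_i|$ over real singular cycles $\sum a_i\sigma_i$ representing $x$. It is a norm if $M$ has a Riemannian metric of negative curvature \cite[Section~1.2]{G}. We define the \textbf{corrected perimeter}
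\[
\cper(\omega):=\per(\omega)+\tfrac14\|[\omega]\|.
\]
Our obstruction applies to full fillings that persist when the cohomology class varies. Spaces of forms and of embeddings carry the $C^\infty$ topology.

\begin{definition}\label{def:family}
A \emph{family over} a subset $U\subset H^2(M;\R)$ is a continuous map $x\mapsto\omega_x$ from $U$ to the symplectic forms on $M$, with $[\omega_x]=x$. We say that $E(1,z)$ \emph{fully fills the family} if, for every $\eps>0$, there are symplectic embeddings
\[
\overline{E(1,z)}\sembeds\bigl(M,(1+\eps)V_{\omega_x}(z)\,\omega_x\bigr),\qquad x\in U,
\]
that depend continuously on $x$.
\end{definition}

Every symplectic form belongs to a family over a neighborhood of its class, since nondegeneracy is an open condition.

\begin{mainthm}\label{thm:fill}
Let $M$ be a closed four-manifold with $b_2^+\geq2$ and $b_2^-\geq1$ on which the Gromov seminorm is a norm. If $E(1,z)$ fully fills a family over an open set $U\subset H^2(M;\R)$, then
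\[
\sqrt z+\frac1{\sqrt z}\ \geq\ \frac{\cper(\omega_x)}{\sqrt{\vol(\omega_x)}}\qquad\text{for all }x\in U.
\]
\end{mainthm}

Thus the threshold is again the solution of \eqref{eq:acc}, with $\cper$ in place of $\per$. It does not come from exceptional spheres. The only exceptional classes in a blowup of an aspherical manifold are those of the blowup itself.

The same argument constrains the symplectic forms. Let $M$ be a minimal K\"ahler surface with $b_2^+>1$, and set
\[
\Ll=\{x\in H^2(M;\R)\mid x^2>0,\ K\cdot x>0\}.
\]
Li's conjecture \cite[Question~4.9]{Li} asserts that every class in $\Ll$ is represented by a symplectic form. See Li--Usher \cite{LU}, Hamilton \cite{H}, and Dorfmeister--Li \cite{DL} for results in this direction; the last of these proves it for surfaces of Kodaira dimension one and positive Euler number. By a \textbf{ball quotient} we mean a smooth compact complex surface covered by the unit ball in $\C^2$.

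\begin{mainthm}\label{thm:Li}
Let $M$ be a ball quotient with $p_g\geq2$. There is no family of symplectic forms over $\Ll$. More precisely, $\Ll$ contains a closed disk of dimension $b_2^+-1$ over which there is no family.
\end{mainthm}

Every ball quotient has finite covers with $p_g\geq2$. Passing to covers also makes the threshold in Theorem~\ref{thm:fill} as large as we like.

\begin{maincor}\label{cor:quotient}
For every $z_0\geq1$ there are a ball quotient $M$ and a family $\omega_x$ over an open set $U\subset H^2(M;\R)$, all taming the complex structure, such that the following hold for every $z\in[1,z_0]$.
\begin{enumerate}
\item $E(1,z)$ does not fully fill the family over any nonempty open subset of $U$.
\item There are $x\in U$ and $\lambda>V_{\omega_x}(z)$ such that the space of symplectic embeddings $\overline{E(1,z)}\sembeds(M,\lambda\omega_x)$ with prescribed $1$-jet at the origin is empty or not weakly contractible.
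\end{enumerate}
\end{maincor}

The proofs rest on Theorem~\ref{thm:curves}, which needs no assumption on the Gromov seminorm. When $b_2^+=1$, wall crossing for the Seiberg--Witten equations produces pseudoholomorphic curves in all sufficiently positive classes. This is the source of the packing results of Biran \cite{B} and of Li and Liu's description of the symplectic cone \cite{LL1}. When $b_2^+>1$, one needs a sphere of parameters of dimension $b_2^+-1$ that links the wall \cite{LL2}. On a K3 surface the twistor sphere serves this purpose, but in general there is no such sphere of symplectic forms. We show that a \emph{disk} of symplectic forms is enough, provided that its classes surround a class $\xi$ of square zero. The rest of the sphere can then be filled in by parameters with no solutions. The resulting curves have classes asymptotic to $k\xi$ and genus at most $k\,K\cdot\xi+o(k)$, which gives
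\begin{equation}\label{eq:main}
\|\xi\|\leq4\,K\cdot\xi .
\end{equation}
A full filling in families supplies such a disk on a blowup of $M$, and so would a family over $\Ll$.

\begin{rmk}
Continuity in the class is used essentially. We do not disprove Li's conjecture as originally stated, and we do not decide which alternative holds in Corollary~\ref{cor:quotient}(2). Theorem~\ref{thm:Li} does rule out any proof of the conjecture that constructs the forms continuously from their classes.
\end{rmk}

We expect that the continuity hypothesis can be removed.

\begin{mainconj}\label{conj}
Let $Y$ be a closed symplectic four-manifold with $b_2^+\geq2$. If $\xi^2=0$ and $\xi$ is a limit of classes of symplectic forms with canonical class $K$, then \eqref{eq:main} holds.
\end{mainconj}

Conjecture~\ref{conj} would give the inequality of Theorem~\ref{thm:fill} for each individual full filling, and would show that Li's conjecture fails for the surfaces of Theorem~\ref{thm:Li}.

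\section{Curves from disks of symplectic forms}\label{sec:curves}

Let $Y$ be a closed connected oriented four-manifold with $b_2^+\geq2$. Fix an orthogonal splitting $H^2(Y;\R)=H_+\oplus H_-$ into a positive definite and a negative definite subspace. Write $x=x_++x_-$ and $|x_\pm|=\sqrt{\pm x_\pm^2}$. For $x\neq0$ with $x^2\geq0$, put
\[
\rho(x)=x_+/|x_+|\in S(H_+).
\]
On the set $P=\{x^2>0\}$, the map $\rho$ is a homotopy equivalence to the sphere $S(H_+)\cong S^{b_2^+-1}$. We call $\xi$ \textbf{null} if $\xi\neq0$ and $\xi^2=0$. For null $\xi$ we have
\begin{equation}\label{eq:cone}
x\in P,\quad\rho(x)=\rho(\xi)\quad\Longrightarrow\quad x\cdot\xi\geq|x_+||\xi_+|-|x_-||\xi_-|>0.
\end{equation}

Throughout, $B$ denotes a closed disk of dimension $b_2^+-1$.

\begin{definition}\label{def:link}
Let $(\omega_s)_{s\in B}$ be a continuous family of symplectic forms inducing the orientation of $Y$. It \emph{links} a null class $\xi$ if
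\begin{enumerate}
\item $[\omega_s]\cdot\xi<0$ for all $s\in\partial B$;
\item the map $B\to S(H_+)$, $s\mapsto\rho([\omega_s])$, has odd degree over $\rho(\xi)$.
\end{enumerate}
\end{definition}

The degree in (2) is defined because, by (1) and \eqref{eq:cone}, the image of $\partial B$ misses $\rho(\xi)$. Linking is preserved by small changes of the family and of the null class.

The canonical class $K$ of $\omega_s$ does not depend on $s$. For $A\in H^2(Y;\Z)$, twisting the canonical spin$^c$ structure by a line bundle with Chern class $A$ gives a spin$^c$ structure with Chern class $2A-K$. Its Dirac operator has complex index
\[
n(A)=\frac{d(A)}2+\frac{K^2-\sigma(Y)}8,\qquad d(A):=A^2-K\cdot A .
\]
We say that $A$ is \textbf{represented by a $J$-curve} if $A=\sum m_jC_j$, where the $m_j$ are positive integers and the $C_j$ are simple, closed, connected $J$-holomorphic curves with distinct images.

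\begin{thm}\label{thm:curves}
Let $(\omega_s)_{s\in B}$ be a smooth family of symplectic forms that links a null class $\xi$, and let $J_s$ be a smooth family of $\omega_s$-compatible almost complex structures. Let $A_k\in H^2(Y;\Z)$ satisfy
\[
A_k/k\to\xi,\qquad n(A_k)\geq1.
\]
Then for every large $k$ there is $s\in B$ such that $A_k$ is represented by a $J_s$-curve.
\end{thm}

We first recall what we need from Seiberg--Witten theory. Let $g_s$ be the metric defined by $\omega_s$ and $J_s$. For a class $x$, let $x^{+,s}$ be the class of the self-dual part of its $g_s$-harmonic representative. Given $A$ and a parameter $(s,r)\in B\times[0,\infty)$, we use Taubes' perturbation of the Seiberg--Witten equations. The unknowns are a unitary connection $a$ on the line bundle $L$ with Chern class $A$, a section $\alpha$ of $L$, and an $L$-valued $(0,2)$-form $\beta$. After rescaling $(\alpha,\beta)$ and $r$, the equations read
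\begin{equation}\label{eq:SW}
\bar\partial_a\alpha+\bar\partial_a^*\beta=0,\qquad
F_a^{0,2}=\bar\alpha\beta,\qquad
i\Lambda F_a=r-|\alpha|^2+|\beta|^2 .
\end{equation}
A reducible solution, one with $\alpha=\beta=0$, exists exactly when the class
\[
w(s,r):=\frac r{4\pi}[\omega_s]-A^{+,s}
\]
vanishes. This class is self-dual for $g_s$, so it lies in $P$ whenever it is nonzero. We use the following two results.

\smallskip
\noindent\textbf{Wall crossing} (Li--Liu \cite{LL2}; see also Baraglia--Konno \cite{BK}). \emph{Suppose that $n(A)\geq1$. Let $Z$ be a sphere of dimension $b_2^+-1$ in the space of parameters, on which $w\neq0$. If $\rho\circ w\colon Z\to S(H_+)$ has odd degree, then \eqref{eq:SW} has a solution for some parameter in $Z$.}

This is the family wall crossing formula modulo two, with the Picard torus cut down to a point. A generic disk of perturbations bounding $Z$ meets the wall an odd number of times. Each intersection contributes a copy of $\mathbb{CP}^{n(A)-1}$ to the boundary of the parametrized moduli space, and the top power of the hyperplane class is nonzero on each copy.

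\smallskip
\noindent\textbf{Convergence} (Taubes \cite{T2}). \emph{Suppose that $A\neq0$ and that \eqref{eq:SW} has solutions for parameters $(s_j,r_j)$ with $s_j\to s$ and $r_j\to\infty$. Then $A$ is represented by a $J_s$-curve.}

Taubes' estimates are uniform over compact families of almost K\"ahler structures. For the use of his theorem in families, see \cite{Kr,LL2}.

\smallskip
We now prove Theorem~\ref{thm:curves} using two vanishing statements, Lemmas~\ref{lem:large} and~\ref{lem:small}, which are proved afterwards. It is important that the metrics $g_s$ stay fixed as $k\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Since $\xi$ is null, $\xi^{+,s}\neq0$ for every $s$. Hence, uniformly in $s\in B$,
\begin{equation}\label{eq:plus}
A_k^{+,s}\cdot\xi=k\,(\xi^{+,s})^2+o(k)>0
\end{equation}
for large $k$. Also $A_k\cdot[\omega_s]<0$ for all $s\in\partial B$ and large $k$, by Definition~\ref{def:link}(1). Fix $k$ so large that these inequalities hold, and so large that Lemma~\ref{lem:small} applies with the constant $r_0$ of Lemma~\ref{lem:large}. Put $A=A_k$.

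For $R>0$, consider the sphere $Z=\partial(B\times[0,R])$. Write $Z=Z'\cup(B\times\{R\})$, where
\[
Z'=(B\times\{0\})\cup(\partial B\times[0,R]).
\]
There are no solutions over $Z'$. Indeed, Lemma~\ref{lem:small} excludes $r\leq r_0$, and Lemma~\ref{lem:large} excludes $s\in\partial B$ with $r\geq r_0$.

On $Z'$, Definition~\ref{def:link}(1) and \eqref{eq:plus} give
\[
w(s,r)\cdot\xi=\frac r{4\pi}[\omega_s]\cdot\xi-A^{+,s}\cdot\xi<0.
\]
So $w\neq0$ on $Z'$, and by \eqref{eq:cone} the map $\rho\circ w$ does not take the value $\rho(\xi)$ there. On $B\times\{R\}$, consider the homotopy
\[
[\omega_s]-t\,\frac{4\pi}R\,A^{+,s},\qquad t\in[0,1],
\]
from $[\omega_s]$ to a positive multiple of $w(s,R)$. For large $R$ it stays in $P$, and for $s\in\partial B$ it pairs negatively with $\xi$. The degree of $\rho\circ w$ on $Z$, counted over $\rho(\xi)$, is therefore the degree in Definition~\ref{def:link}(2), which is odd.

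By wall crossing, there is a solution over $Z$, and it must lie over $B\times\{R\}$. This holds for all large $R$. Since $B$ is compact, Taubes' convergence theorem gives the required curve.
\end{proof}

The first lemma is an estimate of Taubes \cite{T1}. We include the argument because we need $r_0$ to be independent of $A$.

\begin{lemma}\label{lem:large}
There is $r_0>0$, depending only on the family $(\omega_s,J_s)$, with the following property. If \eqref{eq:SW} has a solution for a class $A$ and a parameter $(s,r)$ with $r\geq r_0$, then $A\cdot[\omega_s]\geq0$.
\end{lemma}

\begin{proof}
On an almost K\"ahler manifold,
\[
\nabla_a^*\nabla_a\alpha=2\bar\partial_a^*\bar\partial_a\alpha+i\Lambda F_a\,\alpha,\qquad
\bar\partial_a^2\alpha=F_a^{0,2}\alpha+N(\nabla_a\alpha),
\]
where $N$ is a bundle map determined by the Nijenhuis tensor. The first two equations in \eqref{eq:SW} give
\[
\int|\bar\partial_a\alpha|^2=-\int\langle\bar\partial_a^2\alpha,\beta\rangle
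=-\int|\alpha|^2|\beta|^2-\int\langle N(\nabla_a\alpha),\beta\rangle ,
\]
where the inner products are real. Together with the third equation, this yields
\[
\int\Bigl(|\nabla_a\alpha|^2+|\alpha|^2|\beta|^2-(r-|\alpha|^2)|\alpha|^2\Bigr)=-2\int\langle N(\nabla_a\alpha),\beta\rangle .
\]
By Chern--Weil theory, $\int(r-|\alpha|^2+|\beta|^2)=2\pi A\cdot[\omega_s]$. Adding $r$ times this identity, we obtain
\[
2\pi r\,A\cdot[\omega_s]=\int\Bigl(|\nabla_a\alpha|^2+2\langle N(\nabla_a\alpha),\beta\rangle+r|\beta|^2+|\alpha|^2|\beta|^2+(r-|\alpha|^2)^2\Bigr).
\]
The integrand is nonnegative once $r\geq|N|^2$. So we may take $r_0=1+\sup_{B\times Y}|N|^2$.
\end{proof}

\begin{lemma}\label{lem:small}
Fix $r_0>0$. For large $k$, the equations \eqref{eq:SW} for the class $A_k$ have no solution with $(s,r)\in B\times[0,r_0]$.
\end{lemma}

\begin{proof}
For these parameters, the metrics and perturbations range over a compact set that does not depend on $A$. The Weitzenb\"ock formula and the maximum principle bound $|\alpha|^2+|\beta|^2$ in terms of the scalar curvature and the size of the perturbation, independently of the spin$^c$ structure \cite[Lemma~2]{KM}. By \eqref{eq:SW}, the $L^2$ norm of $F_a^+$ is then bounded by a constant independent of $A$. Hence so is $(A^{+,s})^2$. On the other hand,
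\[
(A_k^{+,s})^2=k^2(\xi^{+,s})^2+o(k^2)
\]
tends to infinity uniformly in $s$.
\end{proof}

\section{The Gromov norm obstruction}

We first deduce \eqref{eq:main} from Theorem~\ref{thm:curves}, in Section~\ref{ss:genus}. We apply it to blowups in Section~\ref{ss:fill}, proving Theorem~\ref{thm:fill}, and to ball quotients in Section~\ref{ss:quotient}, proving Theorem~\ref{thm:Li} and Corollary~\ref{cor:quotient}.

\subsection{The genus bound}\label{ss:genus}

Let $M$ be a closed symplectic four-manifold with $b_2^+\geq2$ on which the Gromov seminorm is a norm. Let $Y$ be its blowup at $n\geq0$ points, with exceptional spheres $E_1,\dots,E_n$. Every class in $H^2(Y;\R)$ can be written as
\[
C=C_0-\sum m_iE_i,\qquad C_0\in H^2(M;\R),
\]
and we put $\|C\|:=\|C_0\|$. Blowing down maps a surface in class $C$ to a surface in class $C_0$. So if $C$ is represented by a map from a closed connected oriented surface of genus $g$, then
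\begin{equation}\label{eq:genusnorm}
\|C\|\leq\max\{0,\,4g-4\};
\end{equation}
see \cite[Section~0.2]{G}.

In a family of almost complex structures, curves of negative square can occur, and we must keep track of them. Let $\Ff$ be the set of nonzero integral classes $C_0\in H^2(M;\R)$ with $\|C_0\|\leq2b_2^+$. This set is finite, because $\|\cdot\|$ is a norm. Choose a positive integer $\mu$ with $\mu\geq C_0^2+b_2^+$ for all $C_0\in\Ff$, and define the finite set
\[
\Nn_n=\Bigl\{C_0-\sum_{i=1}^nm_iE_i\ \Bigm|\ C_0\in\Ff,\ m_i\in\Z,\ \sum m_i^2\leq\mu\Bigr\}.
\]
Neither $\Ff$ nor $\mu$ depends on $n$.

\begin{prop}\label{prop:ineq}
Suppose that $b_2^-(Y)\geq2$. Let $(\omega_s)_{s\in B}$ be a continuous family of symplectic forms on $Y$, with canonical class $K_Y$, for which the spheres $E_i$ are symplectic. Suppose that the family links a null class $\xi$, and that
\begin{enumerate}
\item $\xi\cdot E_i>0$ for all $i$;
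\item for every $C\in\Nn_n$ and $s\in B$, the numbers $\xi\cdot C$ and $[\omega_s]\cdot C$ are nonzero and have the same sign.
\end{enumerate}
Then $\|\xi\|\leq4\,K_Y\cdot\xi$.
\end{prop}

We need classes asymptotic to $k\xi$ whose index is as small as Theorem~\ref{thm:curves} allows, up to an error $o(k)$.

\begin{lemma}\label{lem:lattice}
Suppose that $b_2^-(Y)\geq2$, and let $\xi$ be an integral null class. For large $k$ there are integral classes $A_k$ with
\[
A_k/k\to\xi,\qquad n(A_k)\geq1,\qquad d(A_k)=O(\sqrt k).
\]
\end{lemma}

\begin{proof}
Choose an integral class $e$ with $\Gamma:=2e\cdot\xi-K_Y\cdot\xi>0$. The subspace $\xi^\perp$ is rational and has negative index $b_2^--1\geq1$, so it contains an integral class $f$ with $f^2<0$. Then
\[
d(k\xi+e+jf)=\Gamma k+q(j),\qquad q(j)=f^2j^2+(2e\cdot f-K_Y\cdot f)j+d(e).
\]
The condition $n(A)\geq1$ has the form $d(A)\geq d_0$ for a constant $d_0$. Let $j_k$ be the largest integer with $\Gamma k+q(j_k)\geq d_0$, and put $A_k=k\xi+e+j_kf$. Since $f^2<0$, we have $j_k=O(\sqrt k)$. By maximality,
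\[
d_0\leq d(A_k)<d_0+q(j_k)-q(j_k+1)=O(\sqrt k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ineq}]
The hypotheses are open conditions on the family and on the null class, and the conclusion is closed and homogeneous in $\xi$. An indefinite unimodular lattice contains a null vector \cite[Chapter~V]{Se}, so rational classes are dense in the null cone. We may therefore assume that the family is smooth and that $\xi$ is integral.

Choose compatible almost complex structures $J_s$ for which the $E_i$ are holomorphic, and choose this family generically among those with that property. Every other simple curve has an injective point in the complement of the $E_i$. By parametric transversality \cite[Chapter~3]{MS}, its index is at least $-\dim B$. So a simple $J_s$-holomorphic curve of genus $g$ and class $C$, other than the $E_i$, satisfies
\[
2(g-1-K_Y\cdot C)\geq-(b_2^+-1).
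\]
It also satisfies the adjunction inequality
\begin{equation}\label{eq:adj}
2g-2\leq C^2+K_Y\cdot C.
\end{equation}
Eliminating $K_Y\cdot C$ gives
\begin{equation}\label{eq:g}
g-1\leq C^2+\tfrac12(b_2^+-1).
\end{equation}

Write $C=C_0-\sum m_iE_i$. By positivity of intersections, $m_i\geq0$. Since the curve has positive area, it follows that $C_0\neq0$. Hence $\|C\|>0$, and \eqref{eq:genusnorm} shows that
\begin{equation}\label{eq:g2}
g\geq2,\qquad\|C\|\leq4g-4.
\end{equation}
Now suppose that $C^2<0$. Then \eqref{eq:g} and \eqref{eq:g2} give $\|C_0\|\leq2b_2^+$ and $C^2\geq-b_2^+$. Thus $C_0\in\Ff$ and $\sum m_i^2=C_0^2-C^2\leq\mu$, so $C\in\Nn_n$. As $[\omega_s]\cdot C>0$, hypothesis (2) gives $\xi\cdot C>0$.

Take $A_k$ as in Lemma~\ref{lem:lattice}. For large $k$, the class $A_k$ is positive on each $E_i$ and on each of the finitely many $C\in\Nn_n$ with $\xi\cdot C>0$. By Theorem~\ref{thm:curves}, it is represented by a $J_s$-curve $\sum_j\ell_jC_j$ for some $s$. We claim that every component satisfies
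\begin{equation}\label{eq:component}
\|C_j\|\leq2\,(A_k+K_Y)\cdot C_j .
\end{equation}
If $C_j=E_i$, the left side is zero and the right side is $2(A_k\cdot E_i-1)\geq0$. For any other component we have $C_j^2\leq A_k\cdot C_j$. This follows from positivity of intersections when $C_j^2\geq0$, and from $A_k\cdot C_j>0$ when $C_j^2<0$. Then \eqref{eq:component} follows from \eqref{eq:g2} and \eqref{eq:adj}.

Summing \eqref{eq:component} with multiplicities, we obtain
\[
\|A_k\|\leq2\,(A_k^2+K_Y\cdot A_k)=4\,K_Y\cdot A_k+2\,d(A_k).
\]
Divide by $k$ and let $k\to\infty$. Since $d(A_k)=O(\sqrt k)$, this proves the proposition.
\end{proof}

\subsection{Full fillings}\label{ss:fill}

Recall the weight expansion $w_1\geq w_2\geq\cdots$ of $z$, which is finite if $z$ is rational and tends to zero otherwise. The ellipsoid $E(1,z)$ contains disjoint symplectic images of the closed balls of sizes $(1-\eps)w_1,\dots,(1-\eps)w_n$, for any $n$ and any $\eps>0$, and
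\begin{equation}\label{eq:weights}
\sum w_i^2=z,\qquad\sum w_i\leq1+z;
\end{equation}
see \cite{McD} and \cite[Section~1.2]{McS}.

\begin{proof}[Proof of Theorem~\ref{thm:fill}]
We may assume that $U$ is connected, so that the canonical class $K$ is constant. By continuity, it suffices to prove the inequality on a dense subset of $U$.

\emph{Step 1: a generic class.} Let $S\subset\R$ be the set of sums of $\mu$ elements of $\{0,\pm w_1,\pm w_2,\dots\}$. This set is compact and countable, and it contains $\sum m_iw_i$ whenever the $m_i$ are integers with $\sum m_i^2\leq\mu$. For $C_0\neq0$, the function $x\mapsto x\cdot C_0/\sqrt{x^2}$ is real analytic and nonconstant on $U$. So for almost every $x_0\in U$,
\[
\sqrt{z/x_0^2}\ \,x_0\cdot C_0\notin S\qquad\text{for all }C_0\in\Ff.
\]
Fix such an $x_0$. Put $V=x_0^2$ and $\lambda_i=w_i\sqrt{V/z}$, so that $\sum\lambda_i^2=V$. Since $S$ is compact and $\Ff$ is finite, there is $\gamma>0$, independent of $n$, such that
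\begin{equation}\label{eq:gap}
\Bigl|x_0\cdot C_0-\sum_{i\leq n}m_i\lambda_i\Bigr|\geq\gamma\qquad\text{for all }C_0-\sum_{i\leq n}m_iE_i\in\Nn_n .
\end{equation}

\emph{Step 2: a disk of forms on a blowup.} Choose a maximal positive definite subspace $H_+\subset H^2(M;\R)$ containing $x_0$. For small $\delta>0$, let $B\subset U$ be the set of $x\in H_+$ with $x^2=V$ that make an angle of at most $\delta$ with $x_0$. This is a disk of dimension $b_2^+-1$.

Let $\eps>0$ and $n\geq1$, with $n$ at most the number of weights. By hypothesis, there is a continuous family of disjoint embeddings into $(M,\omega_x)$, for $x\in B$, of closed balls of sizes $(1-\eps/2)\lambda_i$, $i\leq n$. Since $B$ is contractible, the isotopy extension theorem lets us pull back by a family of diffeomorphisms isotopic to the identity so that these embeddings become independent of $x$. Blow up the concentric balls of sizes $(1-\eps)\lambda_i$. We obtain a continuous family of symplectic forms $\widetilde\omega_x$ on a fixed blowup $Y$, for which the $E_i$ are symplectic, with
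\[
[\widetilde\omega_x]=x-(1-\eps)\sum_{i\leq n}\lambda_iE_i,\qquad K_Y=K+\sum_{i\leq n}E_i .
\]
Note that $b_2^-(Y)=b_2^-(M)+n\geq2$.

\emph{Step 3: linking.} Define the null class
\[
\xi=x_0-\kappa\sum_{i\leq n}\lambda_iE_i,\qquad\kappa=\Bigl(V\Big/\sum_{i\leq n}\lambda_i^2\Bigr)^{1/2}\geq1 .
\]
By increasing $n$ we can make $\kappa$ arbitrarily close to $1$. For $x\in\partial B$,
\[
[\widetilde\omega_x]\cdot\xi=V\Bigl(\cos\delta-\frac{1-\eps}\kappa\Bigr).
\]
Given $\delta$, this is negative once $\eps$ and $\kappa-1$ are small enough. Moreover $\rho([\widetilde\omega_x])=x/\sqrt V$, so the degree over $\rho(\xi)=x_0/\sqrt V$ is one. Thus the family links $\xi$.

Hypothesis (1) of Proposition~\ref{prop:ineq} is clear. For (2), let $C=C_0-\sum m_iE_i\in\Nn_n$. By the Cauchy--Schwarz inequality, $|\sum m_i\lambda_i|\leq\sqrt{\mu V}$. So if $\delta$, $\eps$, and $\kappa-1$ are small enough, by an amount independent of $n$, then $\xi\cdot C$ and $[\widetilde\omega_x]\cdot C$ are both within $\gamma/2$ of $x_0\cdot C_0-\sum m_i\lambda_i$. By \eqref{eq:gap}, they are nonzero and have the same sign.

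\emph{Step 4: the inequality.} Choose $\delta$ first, and then $\eps$ and $n$. Proposition~\ref{prop:ineq} and \eqref{eq:weights} give
\[
\tfrac14\|x_0\|\leq K_Y\cdot\xi=K\cdot x_0+\kappa\sum_{i\leq n}\lambda_i\leq-\per(\omega_{x_0})+\kappa\,(1+z)\sqrt{V/z}.
\]
Letting $\kappa\to1$, we conclude that $\cper(\omega_{x_0})\leq(\sqrt z+1/\sqrt z)\sqrt V$.
\end{proof}

\subsection{Ball quotients}\label{ss:quotient}

A ball quotient $M$ is a minimal surface of general type with ample canonical class $K$. It has negative curvature, so the Gromov seminorm is a norm. The equality $c_1^2=3c_2$ gives $\sigma=\chi(\mathcal O_M)=1-q+p_g$, and therefore
\[
b_2^+=2p_g+1,\qquad b_2^-=p_g+q .
\]
The fundamental group is infinite and residually finite, so $M$ has connected finite covers of arbitrarily large degree. Since $\chi(\mathcal O_M)>0$ is multiplicative under covers, $p_g$ tends to infinity with the degree.

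\begin{proof}[Proof of Theorem~\ref{thm:Li}]
We have $b_2^-\geq2$, and the intersection form on $K^\perp$ has signature $(2p_g,b_2^-)$. So $K^\perp$ contains a null class $\xi_0$, and
\[
4\,|K\cdot\xi_0|=0<\|\xi_0\|.
\]
No nonempty open subset of the null cone is contained in a hyperplane. We can therefore perturb $\xi_0$, and change its sign if necessary, to obtain a null class $\xi$ with
\begin{equation}\label{eq:bad}
0<4\,K\cdot\xi<\|\xi\|,\qquad\xi\cdot C\neq0\quad\text{for all }C\in\Ff .
\end{equation}

Fix a splitting $H_+\oplus H_-$. For $\delta>0$ and $0<\eps<1-\cos\delta$, let $B$ be the disk of classes
\[
u+(1-\eps)\xi_-,\qquad u\in H_+,\quad|u|=|\xi_+|,\quad\angle(u,\xi_+)\leq\delta .
\]
These classes have positive square, and they tend to $\xi$ as $\delta\to0$. So for small $\delta$ we have $B\subset\Ll$, and every $x\in B$ pairs with each $C\in\Nn_0=\Ff$ with the same sign as $\xi$ does.

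Suppose that there is a family $\omega_x$ over $B$. By Taubes \cite{T1}, the canonical class of $\omega_x$ is a Seiberg--Witten basic class that pairs nonnegatively with $x$. The only basic classes of a minimal surface of general type with $b_2^+>1$ are $\pm K$ \cite{W}. As $K\cdot x>0$, the canonical class of $\omega_x$ is $K$.

For $x\in\partial B$,
\[
x\cdot\xi=|\xi_+|^2(\cos\delta-1+\eps)<0,
\]
and $\rho(x)=u/|u|$ has degree one over $\rho(\xi)$. Thus the family links $\xi$. Proposition~\ref{prop:ineq}, with $n=0$, now gives $\|\xi\|\leq4\,K\cdot\xi$, contradicting \eqref{eq:bad}.
\end{proof}

For the corollary we add the real part of a holomorphic two-form to a K\"ahler form. Dr\u{a}ghici \cite{D} used such forms to show that the symplectic cone can be larger than the union of the K\"ahler cones.

\begin{proof}[Proof of Corollary~\ref{cor:quotient}]
Let $M_0$ be a ball quotient with a nonzero holomorphic two-form $\Omega$, and let $\eta$ be a K\"ahler form in the class $K$. The form $\operatorname{Re}\Omega$ is closed and vanishes on complex lines. So for $t>0$ the form
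\[
\omega_0=\operatorname{Re}\Omega+t\eta
\]
is symplectic and tames the complex structure. As $t\to0$,
\[
\cper(\omega_0)=-tK^2+\tfrac14\|[\operatorname{Re}\Omega]+tK\|\ \longrightarrow\ \tfrac14\|[\operatorname{Re}\Omega]\|>0 .
\]
Fix $t$ with $\cper(\omega_0)>0$.

Let $p\colon M\to M_0$ be a connected cover of degree $m$, and put $\omega=p^*\omega_0$. Volume and perimeter are multiplied by $m$. The map $p_*$ sends the Poincar\'e dual of $[\omega]$ to $m$ times that of $[\omega_0]$, and it does not increase the Gromov norm. Hence
\[
\frac{\cper(\omega)}{\sqrt{\vol(\omega)}}\geq\sqrt m\,\frac{\cper(\omega_0)}{\sqrt{\vol(\omega_0)}}.
\]
Choose $m$ so large that the right side exceeds $\sqrt{z_0}+1/\sqrt{z_0}$. Let $\omega_x$ be the sum of $\omega$ and the harmonic representative of $x-[\omega]$. For $x$ in a small open ball $U$ around $[\omega]$, these forms tame the complex structure and satisfy
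\[
\cper(\omega_x)>\bigl(\sqrt{z_0}+1/\sqrt{z_0}\bigr)\sqrt{\vol(\omega_x)}.
\]
Since $b_2^+(M)\geq3$ and $b_2^-(M)\geq1$, Theorem~\ref{thm:fill} gives (1).

To prove (2), fix $z\in[1,z_0]$ and $\eps>0$, and write $\omega_x'=(1+\eps)V_{\omega_x}(z)\,\omega_x$. Choose a point of $M$ and, continuously in $x\in U$, an $\omega'_x$-symplectic frame there. Let $\mathcal E$ be the space of pairs $(x,\varphi)$, where $\varphi$ is a symplectic embedding of $\overline{E(1,z)}$ into $(M,\omega_x')$ whose $1$-jet at the origin is this frame.

The projection $\mathcal E\to U$ is a Serre microfibration. To see this, take a compact family of pairs $(x,\varphi)$ and extend the maps $\varphi$ smoothly to a slightly larger ellipsoid. For $x'$ near $x$, precompose $\varphi$ with the linear map, close to the identity, that gives it the frame prescribed at $x'$. The pullback of $\omega'_{x'}$ is then close to the standard form near $\overline{E(1,z)}$ and agrees with it at the origin. Moser's argument with the radial primitive corrects the map to a symplectic embedding with the same $1$-jet. This correction is continuous in all parameters and is trivial when $x'=x$, as required.

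A Serre microfibration with nonempty, weakly contractible fibers is a Serre fibration \cite[Lemma~2.2]{We}. So if (2) were false, $\mathcal E\to U$ would have a section over the ball $U$ for every $\eps>0$. Then $E(1,z)$ would fully fill the family, contradicting (1).
\end{proof}

\end{document}
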